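\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}

\title{Full Span Recovery for Deep ReLU Networks\\ and the Necessity of Adaptive Queries}
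\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M:\R^n\to\R$ be a ReLU network of arbitrary depth whose first weight matrix $\A\in\R^{k\times n}$ has rank $k$. Jayaram, Woodruff and Zhang showed that polynomially many non-adaptive value queries reveal $k/2$ dimensions of the row span of $\A$, under an assumption on the orthant probabilities of $\A$ and a non-degeneracy assumption on the later layers. We recover all $k$ dimensions exactly, in polynomial time, with $O(k(n+L))$ adaptive queries, where $L$ bounds the number of neurons and the bit precision. The assumption on $\A$ is not needed, biases are allowed, and one input with non-zero gradient suffices to start. Under the hypotheses of the earlier theorem, again omitting the one on $\A$, the same number of queries recovers the individual rows of $\A$ up to order and positive scaling. For a class of contracting networks of any depth, the method recovers every layer. We also show that adaptivity is necessary. There are networks of polynomial size and precision, satisfying both assumptions, for which even $2^n$ non-adaptive queries reveal at most $k/2+2\sqrt{k}+1$ dimensions of the span.
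\end{abstract}

\section{Introduction}

Suppose that we may evaluate an unknown neural network $M:\R^n\to\R$ at inputs of our choice. If its first weight matrix is $\A\in\R^{k\times n}$, then $M$ sees an input only through its projection onto the row span of $\A$. The \emph{span recovery} problem is to find this subspace. A solution reduces any further learning problem to $k$ dimensions. It also gives the kernel of $\A$, along which an input can be changed arbitrarily without changing the output. Both uses need the whole span, since a vector orthogonal to only part of it need not lie in the kernel.

Jayaram, Woodruff and Zhang \cite{JWZ20} studied this problem for ReLU networks of arbitrary depth. Under two assumptions, recalled in Section~\ref{sec:relu}, their Theorem~3.4 finds a subspace of $\Span(\A)$ of dimension at least $k/2$, with probability $1-\delta$, using $O(kn\log(k/\delta)/\gamma)$ non-adaptive queries. Here $\gamma$ is a parameter of the assumptions. Their algorithm returns the span of the gradients at Gaussian points, and its analysis counts the supports of vectors in a subspace. In their experiments the gradients did not reach full rank on thin networks. For thresholded networks with twice differentiable activations they approximate the full span, but that result excludes the ReLU.

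A related line of work seeks to extract all the parameters of a ReLU network. For one hidden layer, polynomial time algorithms are given in \cite{MSDH19,CKM21}. The rigorous result closest to ours is that of Daniely and Granot \cite{DG23}. They reconstruct networks in general position with two hidden layers, when $\A$ has full row rank and the rest of the network has non-zero partial derivatives. They list all breakpoints of $M$ on a line and then select those that belong to the first layer. In a deep network a line can have exponentially many breakpoints \cite{Tel16}. The attacks of \cite{RK20,CJM20,CCH24,CCH25} do apply to deep networks, but their running time estimates assume that suitable breakpoints of each neuron are easy to collect. This can fail; see \cite{IMT25} for the hard-label setting.

Among other results for deep networks, \cite{CKM22} learns from Gaussian samples in time polynomial in $n$ but exponential in the size of the network, and \cite{TCDF26} recovers input-convex networks of fixed depth with monomial activations from queries. Conditions under which a deep ReLU network is determined by the function it computes are given in \cite{BBM22,GM26}. We know of no earlier polynomial bound that goes beyond $k/2$ dimensions for the networks of \cite{JWZ20}.

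\subsection{Our Contributions}

We determine how much of the span can be recovered exactly: all of it with adaptive queries, and $k/2+O(\sqrt k)$ dimensions without. As in \cite{JWZ20}, queries are answered exactly, and the algorithm knows a bound on the bit complexity of the network. We call this bound $L$. It is polynomial in the number of neurons, the number of bits per weight, and $\log n$.

\paragraph{Theorem \ref{thm:span} (informal)} {\it Let $M$ be a non-degenerate ReLU network of any depth and widths, with or without biases, and let $\A$ be any matrix of rank $k$. Given one input at which the gradient is non-zero, we can compute $\Span(\A)$ exactly, with high probability, using $O(k(n+L))$ queries and $\poly(n,L)$ time.}
\vspace{.1in}

Non-degeneracy is the condition on the later layers introduced in \cite{JWZ20}, and it holds for generic weights. We need no orthant probabilities, no condition numbers and no knowledge of $k$. In particular, thin layers are not an obstruction. Without biases, any input with $M(x)\ne0$ will do as the starting point. The same queries reveal more than the span.

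\paragraph{Theorem \ref{thm:rows} and Corollary \ref{cor:jwz} (informal)} {\it Under the hypotheses of \cite[Theorem 3.4]{JWZ20}, even without the one on orthant probabilities, $O(k(n+L+\log(1/\delta)))$ queries and polynomial time suffice to find the rows of $\A$, up to order and positive scaling, with probability $1-\delta$.}
\vspace{.1in}

Order and positive scaling can be absorbed into the next layer, so no algorithm can learn more about $\A$. If each later weight matrix maps the non-negative orthant onto its whole target space, we can repeat the procedure and recover the entire network, given suitable inputs on which every neuron takes both states (Theorem~\ref{thm:all}).

Our last result shows that the factor $1/2$ in \cite{JWZ20} is optimal for non-adaptive algorithms.

\paragraph{Theorem \ref{thm:lower} (informal)} {\it No algorithm that makes $q$ queries in $r$ rounds can find a subspace of $\Span(\A)$ of dimension greater than $k/2+2\sqrt k+1$ for all networks that satisfy the hypotheses of \cite{JWZ20} with $\gamma=1/2$ and have $L=\poly(k)\cdot r\log(nq)$.}
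\vspace{.1in}

It also follows that the number of queries needed for full recovery must grow almost linearly with $L$.

Our algorithm stays at one input $x$ and finds $k$ linearly independent walls of the set on which $M$ has the same affine piece as at $x$. Each wall either has its normal in the span of the rows active at $x$, or is the hyperplane of an inactive first-layer neuron. Counting dimensions shows that \emph{every} inactive neuron is among these $k$ walls. This is why the number of linear regions does not enter the bounds.

Several of our tools come from earlier work. Locating a breakpoint by bisection and subtracting the adjacent affine pieces is standard \cite{MSDH19,CJM20,DG23}. Searching orthogonally to the subspace found so far is used in \cite{HW13} and in the algorithm of \cite{JWZ20} for smooth activations. The fact that a non-zero gradient determines the first-layer sign pattern is from \cite{JWZ20}. Moving along a dual basis vector to orient a neuron, and peeling off a known layer, appear in \cite{DG23}.

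Our algorithms use queries of high precision and large norm, and we make no claim about noisy oracles. Our lower bound concerns exact containment in $\Span(\A)$, which is the guarantee of \cite[Theorem 3.4]{JWZ20}. It does not rule out non-adaptive approximation of the span.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation} Let $\phi(t)=\max\{t,0\}$, applied to vectors coordinatewise. We consider networks
\[
M(x)=h(\phi(\A x+\beta)),\qquad h(z)=w^T\phi(\W_1\phi(\cdots\phi(\W_dz+b_d)\cdots)+b_1)+b_0,
\]
where $\W_i\in\R^{k_i\times k_{i+1}}$, $k_{d+1}=k$, and $\A\in\R^{k\times n}$ has rank $k$. The rows of $\A$ are $a_1,\dots,a_k$, their span is $\Span(\A)$, and $y_i(x)=\ip{a_i}{x}+\beta_i$. A neuron is \emph{on} at $x$ if its pre-activation is positive, and \emph{off} if it is negative. We write $S(x)=\{i:y_i(x)>0\}$. Inequalities between vectors are coordinatewise, and logarithms are to base $2$.

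\paragraph{Precision} We take the weights and biases to be integers. Rational weights reduce to this case by rescaling the layers. This multiplies $M$ by a positive constant, which does not affect our algorithms. The \emph{size} of an affine layer is the largest $\ell_1$ norm of one of its rows, bias included, or $1$ if that is larger. The network has \emph{precision $L$}, for an integer $L\ge\max\{4,\log n\}$, if it has at most $L$ neurons and the product of the sizes of its $d+2$ affine layers is at most $2^L$. For $N$ neurons and $b$-bit weights one can take $L=O(N+(d+1)(b+\log(nN)))$. Since $L$ is only an upper bound, we may increase it to reduce failure probabilities.

A point has \emph{length} $\ell$ if it equals $\hat x/D$, where $\hat x$ is an integer vector, $D$ is a positive integer, and $\|\hat x\|_\infty,D\le2^\ell$. It is \emph{short} if it has length $O(L)$.

\paragraph{Affine Pieces} A \emph{mask} is a set of neurons. Replace $\phi$ by the identity at the neurons in the mask, and by zero at the others. Every pre-activation, and the output, then becomes an affine function of $x$. We call these functions \emph{formal}, whether or not any input realizes the mask. Let $\F$ consist of the non-constant functions that are formal pre-activations or differences of two formal outputs. Then $|\F|\le2^{2L+1}$, and each $f\in\F$ has integer coefficients of $\ell_1$ norm at most $2^{L+1}$, constant term included.

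A point is \emph{regular} if no $f\in\F$ vanishes there. The connected components of the set of regular points are \emph{cells}. By induction on the layers, each pre-activation has constant sign on a cell. Hence, on the cell of a regular point $x$, the network agrees with a formal output, which we denote by $M_x$. For regular $x$ and $x'$, the difference $M_{x'}-M_x$ is constant or lies in $\F$. Therefore
\begin{equation}\label{eq:match}
M_{x'}=M_x\quad\Longleftrightarrow\quad M(x')=M_x(x').
\end{equation}
A direction $u$ is \emph{free} at a regular point $x$ if $M_{x+tu}=M_x$ for all sufficiently large $t$.

\paragraph{Gradient Information} Let $x$ be regular, and let $S_i$ be the set of neurons that are on in the layer with weights $\W_i$. Write $(\W_i)_{S_i}$ for $\W_i$ with the rows outside $S_i$ set to zero. Then
\begin{equation}\label{eq:grad}
\nabla M(x)=\A^Tv(x),\qquad v_j(x)=\begin{cases}\big(w^T\prod_{i=1}^d(\W_i)_{S_i}\big)_j&\text{if }j\in S(x),\\0&\text{otherwise.}\end{cases}
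\end{equation}
Since $\A$ has rank $k$, the gradient determines $v(x)$. A point, regular or not, is \emph{live} if the gradient is non-zero at all regular points in some neighborhood of it. Any point at which $M$ has a non-zero gradient is live. Without biases, $M(x)=\ip{\nabla M(x)}{x}$ at regular points, so any point with $M(x)\neq0$ is live.

\section{Exact Recovery for Deep ReLU Networks}\label{sec:relu}

The theorem of \cite{JWZ20} concerns networks without biases and makes the following assumptions, in which $g\sim\mathcal N(0,I_n)$ and $0<\gamma\le1$.
\begin{itemize}
\item \textbf{Assumption 1:} $\Pr[S(g)=S]\ge\gamma2^{-k}$ for all $S\subseteq[k]$.
\item \textbf{Assumption 2:} (a) The vector $w^T\prod_{i=1}^d(\W_i)_{S_i}$ has no zero entry whenever all the sets $S_i\subseteq[k_i]$ are non-empty. (b) $\Pr[M(g)=0]\le\gamma/8$.
\end{itemize}
We call $M$, and also $h$, \emph{non-degenerate} if Assumption 2(a) holds. Each entry in question is a non-zero polynomial in the weights, so this excludes a set of measure zero. Our algorithms never use Assumption~1, and they use Assumption~2(b) only to find starting points. Non-degeneracy enters through the following observation from the proof in \cite{JWZ20}.

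\begin{lemma}\label{lem:pattern}
Let $M$ be non-degenerate and let $x$ be regular and live. Then $\supp v(x)=S(x)$. Consequently $S(x')=S(x)$ for every regular $x'$ with $M_{x'}=M_x$.
\end{lemma}
\begin{proof}
The gradient is non-zero, so no set $S_i$ in \eqref{eq:grad} is empty. This gives the first claim. If $M_{x'}=M_x$, then $x'$ is also live and $v(x')=v(x)$.
\end{proof}

\subsection{Algorithm for Full Span Recovery}

The next lemma collects the operations that involve finite precision. Part (c) is a bisection between a point that has the same affine piece as $x$ and a point that does not. It need not find the first breakpoint on the ray, and any one at which the piece changes from $M_x$ will serve. The proof is in Appendix~\ref{app:relu}.

\begin{restatable}{lemma}{lemtools}\label{lem:tools}
Let $x$ be a short point and let $u$ be an integer vector with $\poly(n,L)$ bits. Each of the following can be done in $\poly(n,L)$ time, with failure probability at most $2^{-3L}$.
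\begin{enumerate}[label=(\alph*)]
\item Without queries, find a short regular point $x'\ge x$ whose cell has $x$ in its closure.
\item If $x$ is regular, compute $M_x$ with $n+1$ queries, and then decide with one query whether $u$ is free at $x$.
\item If $x$ is regular and $u$ is not free at $x$, use $O(n+L)$ queries to compute regular points $x^-,x^+$ and the function $\psi=M_{x^+}-M_{x^-}$, with the following properties. We have $M_{x^-}=M_x$. The segment $[x^-,x^+]$ meets exactly one of the hyperplanes $\{f=0\}$, $f\in\F$. This hyperplane is the zero set of $\psi$, and $\ip{\nabla\psi}{u}\ne0$.
\end{enumerate}
If $x\ge0$ and $u\ge0$, then all the queries are non-negative.
\end{restatable}

We call the function $\psi$ in (c) a \emph{wall}. By \eqref{eq:grad}, its gradient lies in $\Span(\A)$. In (a), if $x$ is live then so is $x'$, and a neuron that is on or off at $x$ has the same state at $x'$.

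\begin{algorithm}[ht]
\caption{Span Recovery from the Walls of One Affine Piece}\label{alg:span}
\KwIn{oracle for $M$, precision $L$, a short point $x$}
Replace $x$ by the regular point of Lemma~\ref{lem:tools}(a), compute $M_x$, and set $\Psi\leftarrow\emptyset$\;
Let $V=\Span\{\nabla\psi:\psi\in\Psi\}$, and compute an integer basis $\mathcal B$ of $V^\perp$\label{line:loop}\;
\If{some $u\in\mathcal B\cup(-\mathcal B)$ is not free at $x$}{
Find a wall $\psi$ in direction $u$ by Lemma~\ref{lem:tools}(c), add it to $\Psi$, and go to line~\ref{line:loop}\;}
\Return{$V$, $\Psi$ and $x$}
\end{algorithm}

\begin{theorem}\label{thm:span}
Let $M$ have precision $L$ and let $x$ be a short point. With probability at least $1-2^{-2L}$, Algorithm~\ref{alg:span} stops after $O(k(n+L))$ queries and $\poly(n,L)$ time, and returns a subspace $V\subseteq\Span(\A)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
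\item If $M$ is non-degenerate and $x$ is live, then $V=\Span(\A)$.
\item For arbitrary $h$, if $x$ is regular, then $V$ contains every row $a_i$ with $v_i(x)\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each new wall has $\nabla\psi\in\Span(\A)$ and $\ip{\nabla\psi}{u}\neq0$ for some $u\in V^\perp$. So $V\subseteq\Span(\A)$ throughout, each wall raises $\dim V$ by one, and at most $k$ walls are found. An iteration uses at most $2n$ queries to test directions and $O(n+L)$ queries to find a wall. The coefficients of a wall have $O(L)$ bits, so $\mathcal B$ has $\poly(n,L)$ bits. At most $k+1$ steps are randomized, and $(k+1)2^{-3L}\le2^{-2L}$.

When the algorithm stops, $M_{x+tu}=M_x=M_{x-tu}$ for all $u\in\mathcal B$ and all large $t$. Suppose that $\ip{a_i}{u}\ne0$. Then, for large $t$, neuron $i$ is on at one of the points $x\pm tu$ and off at the other. In case (i) this contradicts Lemma~\ref{lem:pattern}. In case (ii) both points have $i$-th coefficient $v_i(x)\neq0$, which contradicts \eqref{eq:grad} at the point where the neuron is off. Hence $a_i$ is orthogonal to $V^\perp$, that is, $a_i\in V$.
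\end{proof}

For networks without biases, the result extends to the thresholded oracle that \cite{JWZ20} considers for smooth activations.

\begin{corollary}\label{cor:threshold}
Let $M$ be non-degenerate, without biases, and of precision $L$. Suppose that the oracle reports only whether $M(x)\ge\theta$, where $\theta>0$ is a rational number with $O(L)$ bits. Given a short point with $M(x)\ge\theta$, we can compute $\Span(\A)$ exactly in $\poly(n,L)$ time, with probability at least $1-2^{-2L}$.
\end{corollary}
\begin{proof}
The network $\phi\circ M$ is non-degenerate, has precision $L+1$, and has the given point as a live point. By homogeneity, for $t>0$ a query at $x'/t$ tells us whether $\phi(M(x'))/\theta\ge t$. If $x'$ has length $\ell$, then $\phi(M(x'))/\theta$ is a rational number with $O(\ell+L)$ bits, so bisection and continued fractions determine it exactly. Now apply Theorem~\ref{thm:span}.
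\end{proof}

\subsection{Algorithm for Recovering the Rows}

Algorithm~\ref{alg:span} makes no attempt to find breakpoints of the first layer. It finds them nevertheless, because the other walls do not span enough dimensions.

\begin{lemma}\label{lem:count}
In case (i) of Theorem~\ref{thm:span}, let $x$ and $\Psi$ be returned by a successful run, and let $S=S(x)$. For every $i\notin S$, the set $\Psi$ contains a non-zero multiple of $y_i$. The gradients of its remaining members form a basis of $U=\Span\{a_i:i\in S\}$.
\end{lemma}
\begin{proof}
Let $\psi\in\Psi$ come from the segment $[x^-,x^+]$. By Lemma~\ref{lem:pattern}, $S(x^-)=S$. If the segment meets $\{y_i=0\}$ for some $i\notin S$, then this hyperplane is the zero set of $\psi$, so $\psi$ is a multiple of $y_i$. Otherwise $S(x^+)\subseteq S$, and $\nabla\psi\in U$ by \eqref{eq:grad}. The $k$ gradients are linearly independent. So there is at most one wall of the first kind for each $i\notin S$, and there are at most $|S|$ walls of the second kind. These bounds add up to $k$, so all of them are attained.
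\end{proof}

Suppose that each first-layer neuron is off at one of our starting points. Then every $y_i$ appears, up to scaling, among the walls. It remains to remove the other walls and to fix the signs. We cannot test whether $M$ bends along the whole of a hyperplane, because $M$ may be constant near most of it. Instead, Algorithm~\ref{alg:rows} compares the signs of inner products between walls and dual basis vectors.

\begin{algorithm}[ht]
\caption{Recovery of the First Layer}\label{alg:rows}
\KwIn{oracle for $M$, precision $L$, short live points $x^1,\dots,x^m$}
\For{each input point}{
Run Algorithm~\ref{alg:span} to obtain a regular point $x$ and walls $\psi_1,\dots,\psi_k$\;
Compute $u_1,\dots,u_k\in\Span(\A)$ with $\ip{\nabla\psi_i}{u_j}=1$ for $i=j$ and $0$ otherwise\;
Call $(\psi,u)=\pm(\psi_j,u_j)$ a \emph{candidate} if $u$ is free at $x$ and $\ip{\nabla M(x)}{u}=0$\;}
Discard every candidate $(\psi,u)$ such that $\ip{\nabla\psi}{u'}>0$ for some candidate $(\psi',u')$ with $u'\notin\R_{>0}u$\label{line:discard}\;
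Of the remaining candidates, keep one for each ray $\R_{>0}u$\;
Join two kept candidates by an edge if $\ip{\nabla\psi}{u'}\ne0$ or $\ip{\nabla\psi'}{u}\neq0$\;
Two-color each connected component, and select its larger color class\;
\Return{the functions $-\psi$ of the selected candidates}
\end{algorithm}

\begin{theorem}\label{thm:rows}
Let $M$ be non-degenerate and of precision $L$. Let $x^1,\dots,x^m$, with $m\le2^L$, be short live points such that each first-layer neuron is off at one or more of them. With probability at least $1-2^{-L}$, Algorithm~\ref{alg:rows} uses $O(mk(n+L))$ queries and $\poly(m,n,L)$ time, and returns the functions $y_1,\dots,y_k$ up to order and positive scaling.
\end{theorem}
\begin{proof}
The costs and the failure probability follow from Theorem~\ref{thm:span} and Lemma~\ref{lem:tools}(b). Assume that all runs of Algorithm~\ref{alg:span} succeed. Note that a vector $u\in\Span(\A)$ is determined by $\A u$. Call a candidate \emph{genuine for $i$} if
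\[
\A u=-\lambda e_i\quad\text{and}\quad\psi=-y_i/\lambda\qquad\text{for some }\lambda>0.
\]
Call it \emph{spurious} if $\A u\ge0$ and $\A u$ has at least two non-zero entries.

We first show that every candidate is of one of these kinds, and that every $i$ has a genuine candidate. Fix a run, let $S=S(x)$, and apply Lemma~\ref{lem:count}. Suppose that $\psi_j$ is a multiple of $y_i$ with $i\notin S$. The other gradients span $\Span\{a_l:l\ne i\}$, so $\A u_j$ is a multiple of $e_i$. With the sign that decreases $y_i$, both $M$ and $M_x$ are constant on the ray from $x$. By \eqref{eq:match}, this sign gives a candidate, which is genuine for $i$. The other sign eventually turns neuron $i$ on, so it is not free. Now suppose that $\nabla\psi_j\in U$. Then $\A u_j$ is non-zero and supported on $S$. If $u=\pm u_j$ is free, then $\A u\ge0$ by Lemma~\ref{lem:pattern}. If also $\ip{v(x)}{\A u}=0$, then $\A u$ has at least two non-zero entries, because $\supp v(x)=S$. So such a candidate is spurious.

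A candidate that is genuine for $i$ survives line~\ref{line:discard}. Indeed, $\ip{\nabla\psi}{u'}=-(\A u')_i/\lambda$ is positive only if $(\psi',u')$ is also genuine for $i$, and then $u'\in\R_{>0}u$. Genuine and spurious candidates never share a ray. So the graph has exactly one genuine vertex for each $i\in[k]$, and no two of these are adjacent.

Let $(\psi,u)$ be a spurious vertex, and write $\nabla\psi=\A^T\alpha$. It survived comparison with every genuine candidate, so $\alpha\ge0$. For any other spurious vertex $(\psi',u')$ we have $\A u'\ge0$ and $\ip{\alpha}{\A u'}\le0$. Therefore
\begin{equation}\label{eq:disjoint}
\supp\alpha\cap\supp(\A u')=\emptyset .
\end{equation}
In particular, no two spurious vertices are adjacent. The two color classes of a component are thus its genuine vertices and its spurious vertices.

It remains to show that the genuine class is strictly larger. This is clear if the component has no spurious vertex. A spurious vertex $(\psi,u)$ is adjacent to the genuine vertex of every $i\in\supp(\A u)$. Since $\ip{\alpha}{\A u}=1$, we can assign to it an index in $\supp\alpha\cap\supp(\A u)$. By \eqref{eq:disjoint}, this index lies in $\supp(\A u')$ for no other spurious vertex. So distinct spurious vertices receive distinct indices. For the same reason, a second index in $\supp(\A u)$ is assigned to no vertex. Hence the component has more genuine vertices than spurious ones.
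\end{proof}

Without biases, two antipodal points suffice.

\begin{corollary}\label{cor:jwz}
Let $M$ be a non-degenerate network without biases, of precision $L$, with $\Pr[M(g)=0]\le1/8$. In particular, $M$ may be any network without biases that satisfies Assumption~2. With probability $1-\delta$, we can recover the rows of $\A$, up to order and positive scaling, using $O(k(n+L+\log(1/\delta)))$ queries and $\poly(n,L,\log(1/\delta))$ time.
\end{corollary}
\begin{proof}
With probability at least $3/4$, both $M(g)$ and $M(-g)$ are non-zero. Round the coordinates of $g$ to multiples of $2^{-6L}$, and call the result $x$. Rounding changes each $f\in\F$ by at most $2^{1-5L}$, and $f(g)$ is Gaussian with variance at least $1$. So, except with probability $O(2^{-3L})$, the point $x$ is short and lies in the cell of $g$. The functions in $\F$ are linear, so $-x$ then lies in the cell of $-g$. On a cell, $M$ is identically zero or nowhere zero, since the empty mask has formal output $0$.

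Thus $L$ trials find a short regular $x$ with $M(x)\ne0$ and $M(-x)\neq0$, except with probability $O(2^{-L})$. Both points are live, and each first-layer neuron is off at one of them. Apply Theorem~\ref{thm:rows}, having first increased $L$ by $\log(1/\delta)+O(1)$.
\end{proof}

We remark that neither the rank hypothesis nor the requirement that each neuron be off at a live point can be dropped. The non-degenerate network $\phi(x_1)-\phi(x_1)+\phi(x_2)$ has dependent rows, and its values do not determine their span. Next, the function $F(x)=\phi(\phi(x_1-x_2)-3\phi(x_1-2x_2))$ vanishes outside the cone $0<x_2<x_1<5x_2/2$. Hence $F(x)=F(\A^{-1}\phi(\A x))$ for every $2\times2$ matrix $\A$ close to the identity. All of these networks are non-degenerate, so the rows of $\A$ are not determined.

\subsection{Recovering the Remaining Layers}

Once the first layer is known, we can evaluate $h$ on the non-negative orthant. If we also know a positive vector in the kernel of $\W_d$, then we can evaluate $h$ everywhere and apply Theorem~\ref{thm:rows} again. A variant of Algorithm~\ref{alg:span} finds such a vector, if there is one, without leaving the orthant. This gives the following result, proved in Appendix~\ref{app:relu}.

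\begin{restatable}{theorem}{thmall}\label{thm:all}
Let $M$ be non-degenerate, of precision $L$ and known depth, and suppose that $\{\W_iz:z\ge0\}=\R^{k_i}$ for every $i\in[d]$. Suppose that we are given $m\le 2^L$ short live points such that every neuron is on at one of them and off at another. Then, with probability at least $1-2^{-L}$ and in $\poly(m,n,L)$ time, we can recover all weights and biases, up to the order and positive scaling of the neurons in each layer.
\end{restatable}

The condition on $\W_i$ forces the widths to decrease, so this class is incomparable with that of \cite{DG23}. It contains networks of every depth. By Wendel's theorem \cite{Wen62}, a Gaussian matrix $\W_i$ violates the condition with probability $\Pr[\mathrm{Bin}(k_{i+1}-1,1/2)<k_i]$, which is exponentially small in $k_{i+1}$ when $k_{i+1}\ge3k_i$.

\section{Algorithms with Few Rounds of Queries}\label{sec:lower}

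An algorithm works in $r$ \emph{rounds} if it submits its queries in $r$ batches, each depending only on the answers to earlier batches. Non-adaptive algorithms have $r=1$. In this section the queries may be arbitrary real points, and computation is unlimited.

We construct a network whose gradients, away from the first-layer hyperplanes, lie in a subspace of dimension about $k/2$. For $S\subseteq[k]$, define $\nu(S)\in\R^k$ by
\[
\nu(S)_i=\frac{(k-1)!}{\prod_{j\in S\setminus\{i\}}(i-j)}\quad\text{for }i\in S,\qquad\nu(S)_i=0\quad\text{for }i\notin S.
\]
The denominator divides $(i-1)!\,(k-i)!$, so $\nu(S)$ is an integer vector with support $S$. Taking the leading coefficient in the Lagrange interpolation formula gives
\begin{equation}\label{eq:lagrange}
\sum_{i=1}^k\nu(S)_i\,i^j=0\qquad\text{for }0\le j\le|S|-2.
\end{equation}
A deep network can compute $\nu(S)$ from $S$ by simulating a circuit. The difficulty is that non-degeneracy constrains every mask, including masks that no input realizes. We cannot simply perturb the weights, since \eqref{eq:lagrange} must hold exactly. Instead we add redundant neurons, and change the weights only in ways that preserve the function. The details are in Appendix~\ref{app:lower}.

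\begin{restatable}{lemma}{lemhard}\label{lem:hard}
Let $1\le\kappa\le k$ and $\Gamma\ge2$ be integers. There is a non-degenerate network $h$ on $\R^k$, without biases, with $\poly(k)$ neurons and integer weights of absolute value at most $2^{\poly(k)}\Gamma$, that has the following property. If $z\ge0$ has support $S$, and $z_i\ge\|z\|_1/\Gamma$ for all $i\in S$, then
\[
h(z)=\begin{cases}\ip{\nu(S)}{z}&\text{if }|S|\ge\kappa,\\0&\text{if }|S|<\kappa.\end{cases}
\]
\end{restatable}

We now perturb $\A$ in the directions annihilated by \eqref{eq:lagrange}. Only a query very close to a first-layer hyperplane can detect such a perturbation, and each round will reveal at most one more digit of it.

\begin{theorem}\label{thm:lower}
Let $n>k\ge25$, $q,r\ge1$ and $0<\delta<1/2$. There is a distribution on networks without biases, each having $\poly(k)$ neurons and precision $L\le\poly(k)\cdot r\log(nq/\delta)$ and satisfying Assumptions~1 and~2 with $\gamma=1/2$, for which the following holds. Any randomized algorithm that makes at most $q$ queries in $r$ rounds returns a subspace $V$ with
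\[
V\subseteq\Span(\A)\qquad\text{and}\qquad\dim V>k/2+2\sqrt k+1
\]
with probability at most $\delta$.
\end{theorem}
\begin{proof}
Set $\kappa=\lceil k/2-2\sqrt k\rceil$ and $c=\kappa-1$, so that $c\ge1$ and $k-c\le k/2+2\sqrt k+1$. Let $\HH$ be the $k\times c$ matrix with entries $i^j$, for $i\in[k]$ and $0\le j<c$. It has rank $c$, its first column is all ones, and its row sums are at most $k^k$. By \eqref{eq:lagrange}, $\nu(S)^T\HH=0$ whenever $|S|\ge\kappa$. Put
\[
B=nk^k,\qquad\eta=\frac1{100k^2B},\qquad R=\left\lceil\frac{10kqB}{\delta}\right\rceil,\qquad\Gamma=10^4k^3R^r.
\]
Let $\ZZ_1,\dots,\ZZ_{r+1}$ be independent and uniform in $\{0,\dots,R-1\}^{c\times n}$, and define
\[
\A_0=[\,I_k\ \ 0\,],\qquad\A_t=\A_0+\eta\HH\sum_{s=1}^tR^{-s}\ZZ_s,\qquad\A=\A_{r+1}.
\]
Each row of $\A-\A_t$ has $\ell_1$ norm at most $\eta BR^{-t}$. Let $M(x)=h(\phi(\A x))$, with $h$ from Lemma~\ref{lem:hard}. Multiplying $\A$ by the fixed number $R^{r+1}/\eta$ makes it integral and gives the stated precision. We work with $\A$ before this rescaling.

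\emph{The assumptions hold.} Let $\eps=1/(100k)$. Since $\|\A-\A_0\|_F\le\eps$, the singular values of $\A$ lie in $[1-\eps,1+\eps]$. So the density of $\A g$ is at least $\big(\frac{1-\eps}{1+\eps}\big)^k\ge0.98$ times that of $\mathcal N(0,(1-\eps)^2I_k)$. Every orthant therefore has probability at least $0.98\cdot2^{-k}$, which gives Assumption~1. By Hoeffding's inequality,
\[
\Pr[|S(g)|\ge\kappa]\ge0.98(1-e^{-8})\ge0.979.
\]
We have $\Pr[\|\A g\|_1>100k]\le0.01$ by Markov's inequality, and $\Pr[\min_i|(\A g)_i|<100k/\Gamma]\le100k^2/\Gamma\le0.01$. So with probability at least $0.959$, Lemma~\ref{lem:hard} gives $M(g)=\ip{\nu(S(g))}{\A g}$ with $S(g)\ne\emptyset$, and this is almost surely non-zero. Hence $\Pr[M(g)=0]<1/16$, and Assumption~2 holds.

\emph{The queries do not reveal $\ZZ_{r+1}$.} Fix the random bits of the algorithm. By homogeneity, we may assume that every query has $\|x\|_\infty=1$. Consider a simulated run, in which a query $x$ of round $t$ is answered as follows. Let $S=\{i:(\A_tx)_i>0\}$. The answer is $\ip{\nu(S)}{\A_0x}$ if $|S|\ge\kappa$, and $0$ otherwise. In this run the queries of round $t$ depend only on $\ZZ_1,\dots,\ZZ_{t-1}$, and the output depends only on $\ZZ_1,\dots,\ZZ_r$.

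Call a query $x$ of round $t$ \emph{safe} if $|(\A_tx)_i|>2\eta BR^{-t}$ for all $i$. Choose $j$ with $|x_j|=1$, and let the first entry in column $j$ of $\ZZ_t$ vary while all other entries are fixed. Then $(\A_tx)_i$ runs through $R$ values with spacing $\eta R^{-t}$, and at most $4B+1$ of these violate the inequality. So all simulated queries are safe, except with probability at most $5kqB/R\le\delta/2$.

For a safe query, $\A x$ and $\A_tx$ have the same signs, and
\[
|(\A x)_i|\ge\eta BR^{-r}\ge2k/\Gamma\ge\|\A x\|_1/\Gamma\qquad\text{for all }i.
\]
By Lemma~\ref{lem:hard}, the true answer is $0$ if $|S|<\kappa$. Otherwise it is $\ip{\nu(S)}{\A x}=\ip{\nu(S)}{\A_0x}$. Thus, when all simulated queries are safe, the true and simulated runs coincide.

\emph{The simulated run rarely succeeds.} Let $\zeta$ be column $k+1$ of $\ZZ_{r+1}$, and condition on all the other random entries. This fixes the simulated output $V$. It also fixes the matrix $\A'$ formed by the first $k$ columns of $\A$, which is invertible. For $p\in V$, let $\alpha(p)$ be the solution of $\alpha^T\A'=(p_1,\dots,p_k)$. If $V\subseteq\Span(\A)$, then $p=\A^T\alpha(p)$ for all $p\in V$. So success is impossible unless the linear map $\alpha$ is injective on $V$ and $\dim V>k-c$. In that case we can fix $p\in V$ with $\alpha(p)^T\HH\ne0$, because the left kernel of $\HH$ has dimension $k-c$. Coordinate $k+1$ of the equation $p=\A^T\alpha(p)$ is then a non-trivial affine equation in $\zeta$. It holds with probability at most $1/R\le\delta/2$.
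\end{proof}

Taking $r=1$ and $q=2^n$ gives networks of precision $\poly(n)$ on which no non-adaptive algorithm with $2^n$ queries improves on \cite[Theorem 3.4]{JWZ20} by more than $2\sqrt k+1$ dimensions. Taking $r=q$ shows that, for fixed $n>k\ge25$, full span recovery needs $\Omega(L/\log L)$ queries. So the dependence on $L$ in Theorem~\ref{thm:span} and Corollary~\ref{cor:jwz} is optimal up to a logarithmic factor. Supplying a live starting point does not help here, since the all-ones vector is live for every network in the distribution.

\appendix

\section{Missing Proofs from Section \ref{sec:relu}}\label{app:relu}

\lemtools*
\begin{proof}
Let $x$ have length $\ell$. Put $K=2^{8L}$, $\theta=2^{-\ell-L-2}/K$ and $\Phi=2^{\ell+L+2}$. Let $x'=x+\theta\zeta$, where $\zeta$ is uniform in $\{1,\dots,K\}^n$ and is drawn afresh in each call. For every $f\in\F$,
\begin{equation}\label{eq:perturb}
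|f(x')-f(x)|\le2^{-\ell-1},\qquad|f(x)|,|f(x')|\le\Phi,\qquad f(x)\neq0\ \Rightarrow\ |f(x)|\ge2^{-\ell}.
\end{equation}

(a) Each $f$ vanishes at $x'$ with probability at most $1/K$. So $x'$ is regular except with probability $|\F|/K\le2^{-3L}$. In that case, by \eqref{eq:perturb}, no $f$ vanishes on the half-open segment $(x,x']$. Hence $x$ lies in the closure of the cell of $x'$.

(b) The points $x+2^{-\ell-L-2}e_j$ lie in the cell of $x$. Their values, together with $M(x)$, determine $M_x$. This works for a regular point of any length $\ell$. Write $f_u=\ip{\nabla f}{u}$, which is an integer, and let $T=2\Phi$. For $t\ge T$, both $f(x+tu)$ and $f(x'+tu)$ have the sign of $f_u$ if $f_u\ne0$, and the sign of $f(x)$ otherwise. So all these points lie in a single cell. By \eqref{eq:match}, $u$ is free exactly when $M(x+Tu)=M_x(x+Tu)$.

(c) Since $x$ is regular, $x'$ lies in its cell. We search on the line $x'+tu$. A function $f\in\F$ with $f_u=0$ has no root on this line, and any other has the single root $t_f=-f(x')/f_u$. Let $\eps=\theta2^{-L-3}/\Phi=2^{-O(L)}$. We claim that, except with probability $|\F|^2/K\le2^{-3L}$,
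\begin{equation}\label{eq:gap}
|t_f-t_{f'}|>\eps\max\{|t_f|,|t_{f'}|\}
\end{equation}
for all $f,f'\in\F$ that have roots on the line and have different zero sets in $\R^n$.

Assume that $|f_u|\le|f'_u|$, and let $\lambda=f_u/f'_u$ and $e=f-\lambda f'$. If \eqref{eq:gap} fails, then multiplying by $|f_u|$ gives $|e(x')|\le\eps\Phi=\theta2^{-L-3}$. Suppose first that $\nabla f$ and $\nabla f'$ are parallel. Then $\nabla f=\lambda\nabla f'$, so $\lambda$ has denominator at most $2^{L+1}$. Thus $e$ is a non-zero constant of absolute value at least $2^{-L-1}$, and \eqref{eq:gap} cannot fail. Otherwise, some $2\times2$ minor of $(\nabla f,\nabla f')$ is a non-zero integer. It equals the corresponding minor of $(\nabla e,\nabla f')$, so some coordinate $j$ of $\nabla e$ has absolute value at least $2^{-L-1}$. With the other coordinates of $\zeta$ fixed, at most one value of $\zeta_j$ gives $|e(x')|\le\theta2^{-L-3}$. A union bound proves the claim.

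Let $G$ be the least power of two with $G\ge2^{L+1}\|u\|_\infty$, and let $t_0=2^{-\ell-2}/G$. Every root has $|t_f|\ge2t_0$, and has denominator at most $G$ times the denominator of $x'$. Choose a power of two $\xi<\eps t_0$, with $\poly(n,L)$ bits, such that $1/\xi$ exceeds this bound on the denominators. Consider the grid of numbers
\[
2^i(1+j\eps)+\xi,\qquad i,j\in\mathbb Z,\quad t_0\le2^i\le T,\quad0\le j<1/\eps.
\]
Each is an odd multiple of $\xi$, and hence is not a root. So $x'+tu$ is regular for every $t$ in the grid. The grid has $2^{O(L)}\poly(n,L)=2^{O(L)}$ elements, and consecutive elements $t<t'$ satisfy $t'-t\le\eps t$.

At the smallest grid element the affine piece is $M_x$, since there is no root in $[0,2t_0)$. At the largest it is not $M_x$, by (b) and because $u$ is not free. Using \eqref{eq:match}, a bisection with $O(L)$ queries finds consecutive elements $t<t'$ such that $x^-=x'+tu$ has piece $M_x$ and $x^+=x'+t'u$ does not. The segment between these points meets at least one hyperplane, and by \eqref{eq:gap} it meets only one. Call this hyperplane $\Pi$.

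A small ball around the crossing point is divided by $\Pi$ between the cells of $x^-$ and $x^+$. Since $M$ is continuous, the non-zero affine function $\psi=M_{x^+}-M_{x^-}$ vanishes on a relatively open subset of $\Pi$. So its zero set is $\Pi$. The line crosses $\Pi$, so $\ip{\nabla\psi}{u}\ne0$. We compute $M_{x^+}$ as in (b).

Finally, every query is the sum of $x$, a non-negative vector, and a non-negative multiple of $u$.
\end{proof}

\thmall*
\begin{proof}
We begin with two consequences of non-degeneracy. Take $S_i=\{j\}$ in Assumption~2(a). The product is then entry $j$ of $w^T\prod_{l<i}(\W_l)_{S_l}$ times row $j$ of $\W_i\prod_{l>i}(\W_l)_{S_l}$. The first factor is non-zero, so every network obtained by deleting initial layers is non-degenerate. The second factor has no zero entry. So, if the masks of the preceding layers are non-empty, then the formal pre-activation of any neuron of $h$ has a non-zero coefficient on every $z_l$.

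Replace the given points by regular ones, using Lemma~\ref{lem:tools}(a). At a regular live point $x$, every layer has a neuron that is on. By the preceding paragraph, and since $\A$ has rank $k$, every pre-activation is non-constant on the cell of $x$. It therefore belongs to $\F$ and is non-zero at $x$. Now let $z$ be the output of any layer at $x$. The rest of the network is affine near $z$ with non-zero gradient, so $z$ is live for it. Thus, at every layer, the images of our $m$ points are short live points on which each later neuron takes both states.

Recover the first layer by Theorem~\ref{thm:rows}, and scale each $y_i$ by a positive factor to have coprime integer coefficients. The original $y_i$ is a positive integer multiple of the result. Absorbing these multiples and the permutation into the next layer preserves all the hypotheses, and the resulting network $h$ has precision $L$. We can evaluate $h$ at any rational $z\ge0$ by solving $\A x+\beta=z$. If $d=0$, then $h$ is affine, and $k+1$ queries determine it.

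Suppose that $d\ge1$. By hypothesis, $\W_d$ has full row rank, and $-\W_d\mathbf1=\W_dz$ for some $z\ge0$. So its kernel contains the strictly positive vector $\mathbf1+z$. We find a strictly positive kernel vector as follows. Apply Lemma~\ref{lem:tools}(a), for the network $h$, to the images of the $m$ points. This gives regular live points $z^1,\dots,z^m\ge0$. We maintain a subspace $V\subseteq\Span(\W_d)$, initially zero. Since $V^\perp\supseteq\ker\W_d$, linear programming finds a strictly positive integer vector $p\in V^\perp$. By adding large multiples of $p$ to an integer basis of $V^\perp$, and including $p$ itself, we get a spanning set $\mathcal B$ of $V^\perp$ consisting of positive vectors. If some $u\in\mathcal B$ is not free at some $z^j$, we find a wall there by Lemma~\ref{lem:tools}(c), add its gradient to $V$, and repeat. All queries are non-negative, and $\dim V$ grows each time, so at most $k_d$ walls are found.

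At the end, every $u\in\mathcal B$ is free at every $z^j$. If $(\W_du)_i>0$, this contradicts Lemma~\ref{lem:pattern} at a point $z^j$ where neuron $i$ is off. If $(\W_du)_i<0$, it does so at a point where neuron $i$ is on. Hence $\W_dp=0$. We can now evaluate $h$ at any rational $z$, because $h(z)=h(z+tp)$ and $z+tp\ge0$ for $t=\lceil\|z\|_\infty\rceil$. We continue with $h$ in place of $M$, using the unperturbed images of the $m$ regular points.

Passing a query back through one layer adds $\poly(n,L)$ to its length, so the total time is polynomial. A layer of width $k'$ accounts for at most $m(k'+1)+m+k'\le4mk'$ randomized calls to Lemma~\ref{lem:tools}. The failure probability is therefore at most $4mL2^{-3L}\le2^{-L}$.
\end{proof}

\section{Missing Proofs from Section \ref{sec:lower}}\label{app:lower}

\lemhard*
\begin{proof}
Write $s=z_1+\dots+z_k$. We first build an auxiliary layered network in which each pre-activation may use $z$ as well as the outputs of the previous layer. We call its neurons \emph{gates}. Masks and formal functions are defined as before, and the formal functions are now linear in $z$.

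\emph{Step 1: the auxiliary network.} Let $J\ge0$ be the least integer with $2^J\ge(k-1)!$. Put $\omega_j=2^j$ for $0\le j<J$, and put $\omega_J=2^J+1$ and $K=2^{J+2}$. The numbers
\begin{equation}\label{eq:digits}
-2^J+\sum_{j=0}^J\omega_j\xi_j,\qquad\xi\in\{0,1\}^{J+1},
\end{equation}
are exactly the non-zero integers of absolute value at most $2^J$. For $i\in S$, let $\xi_{i0},\dots,\xi_{iJ}$ be the bits that represent $\nu(S)_i$ in this way. For $i\notin S$, set these bits to zero. Let $\xi_*=1$ if $|S|<\kappa$, and $\xi_*=0$ otherwise. All these bits are computable from $S$ in polynomial time. So they are the outputs of a layered circuit of size $\poly(k)$ with AND, NOT and COPY operations.

We represent a bit $\xi$ by the value $\xi s$. For $z$ as in the statement, the gate $\phi(s-2\Gamma z_i)$ represents the bit that indicates $i\notin S$. These gates form the first layer. The three Boolean operations are performed by the gates
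\[
\phi(2\xi s+2\xi's-3s),\qquad\phi(s-2\xi s),\qquad\phi(2\xi s-s),
\]
where $\xi s$ and $\xi's$ are outputs of the previous layer. After the circuit, we add a layer with the gates
\[
P_{ij}=\phi\big(z_i+K(2\xi_{ij}s-s)\big),\qquad P'_{ij}=\phi(2\xi_{ij}s-s),\qquad P_*=\phi(2\xi_*s-s).
\]
We have $P_{ij}-KP'_{ij}=\xi_{ij}z_i$. Therefore the linear combination
\[
o=\sum_{i=1}^k\Big(-2^Jz_i+\sum_{j=0}^J\omega_j(P_{ij}-KP'_{ij})\Big)
\]
equals $\ip{\nu(S)}{z}$, and $|o|\le Ks$. The last layer, numbered $D$, has two gates, and the output is their difference
\[
\phi(o-KP_*)-\phi(-o-KP_*).
\]
This is $o$ if $\xi_*=0$, and $0$ if $\xi_*=1$, as required.

The auxiliary network has two further properties.
\begin{enumerate}[label=(P\arabic*)]
\item For every mask, every formal pre-activation in layers $1,\dots,D-1$ has no zero coefficient.
\item For every mask that is non-empty in layer $D$, the formal output has no zero coefficient.
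\end{enumerate}
For (P1), each pre-activation other than that of $P_{ij}$ is an odd multiple of $s$ plus twice an integer combination of inputs and gates. So its formal coefficients are odd. The formal coefficients of the pre-activation of $P_{ij}$ are odd multiples of $K$, plus $0$ or $1$. For (P2), work modulo $K$. The formal value of $P_{ij}$ is congruent to $z_i$ or to $0$, according to the mask. So each formal coefficient of $o$ is congruent to a number of the form \eqref{eq:digits}. The formal output is congruent to $o$ or to $2o$, and $2\cdot2^J<K$.

\emph{Step 2: removing the direct access to $z$.} Let $K'\le2^{\poly(k)}\Gamma$ be an integer greater than twice the absolute value of every coefficient of every formal pre-activation. We define an ordinary network with layers $0,\dots,D$. Every layer $t<D$ has $k+1$ \emph{carrier} neurons, with pre-activations $s,s+z_1,\dots,s+z_k$. For each gate in layer $t$, where $1\le t<D$, it also has a \emph{triple} of neurons with pre-activations $p$, $-p$ and $p+K's$, where $p$ is the pre-activation of the gate. Layer $D$ and the output are as before.

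Layer $0$ is computed directly from $z$. For $z\ge0$, the pre-activations of layer $t+1$ are integer combinations of the outputs of layer $t$. We read $z_j$ as the difference of the carriers $s+z_j$ and $s$, and we read a gate as the first neuron of its triple. Let $\UU_t$ be the resulting weight matrix.

For every $z\ge0$, the outputs of a layer $t<D$ satisfy the linear relations
\begin{align}
\sum_{j=1}^k\phi(s+z_j)-(k+1)\phi(s)&=0,\label{eq:rel1}\\
\phi(p)-\phi(-p)-\phi(p+K's)+K'\phi(s)&=0\qquad\text{for each triple},\label{eq:rel2}
\end{align}
because $|p|\le K's$. Let $\CC_t$ be the coefficient matrix of these relations. Every neuron of the layer occurs in some relation, so $\CC_t$ has no zero column. For arbitrary matrices $\Lambda_0,\dots,\Lambda_{D-1}$, replacing $\UU_t$ by $\UU_t+\Lambda_t\CC_t$ leaves the function unchanged on $z\ge0$.

\emph{Step 3: non-degeneracy.} Fix $i\in[k]$ and a mask that is non-empty in every layer. Feed $z=e_i$ into the masked linear network, and let $n_t$ be the output vector of layer $t$. The final output is the entry that Assumption~2(a) requires to be non-zero. It is a polynomial $Q$ of degree at most $D$ in the entries of the $\Lambda_t$. We show that $Q$ is not the zero polynomial. Set all $\Lambda_t=0$, and distinguish two cases.

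Suppose first that $\CC_tn_t=0$ for all $t<D$. We show by induction on $t$ that the mask contains all carriers of layer $t$. If this holds for the earlier layers, then before masking, the carrier $s$ has value $1$, and the other carriers have positive values summing to $k+1$. Each triple has values $p$, $-p$ and $p+K'$, where $p$ is now the coefficient of $z_i$ in a formal pre-activation of the auxiliary network. By (P1), $0<2|p|<K'$. Let $\mu_0\in\{0,1\}$ indicate whether the carrier $s$ is in the mask, and let $\mu_1,\mu_2,\mu_3$ do the same for a triple. Relation \eqref{eq:rel2} becomes
\[
(\mu_1+\mu_2-\mu_3)\,p+(\mu_0-\mu_3)\,K'=0,
\]
which forces $\mu_1+\mu_2=\mu_3=\mu_0$. If $\mu_0=0$, then the mask contains no neuron of any triple, and by \eqref{eq:rel1} it contains no carrier. This is impossible, since the mask is non-empty in this layer. So $\mu_0=1$, and \eqref{eq:rel1} shows that all carriers are in the mask. This completes the induction. It follows that $Q(0)$ is a coefficient of a formal output of the auxiliary network, and it is non-zero by (P2).

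Otherwise, let $t$ be the first layer with $\CC_tn_t\ne0$, and keep $\Lambda_0,\dots,\Lambda_{t-1}$ equal to zero. By choosing $\Lambda_t$, we can make $(\UU_t+\Lambda_t\CC_t)n_t$ any vector we wish. We make it the coordinate vector of a neuron in the mask of layer $t+1$, so that $n_{t+1}$ is this coordinate vector. If $t+1<D$, then $\CC_{t+1}n_{t+1}\ne0$, because $\CC_{t+1}$ has no zero column, and we repeat the step. In the end $n_D$ is a coordinate vector and the output is $\pm1$. So $Q$ is non-zero in this case too.

Let $N=\poly(k)$ be the number of neurons. The product of the polynomials $Q$ over all $i$ and all such masks is non-zero and has degree at most $Dk2^N$. Hence it is non-zero for some matrices $\Lambda_t$ with entries in $\{0,1,\dots,Dk2^N\}$. With this choice the network is non-degenerate, and its weights are integers of absolute value at most $2^{\poly(k)}\Gamma$.
\end{proof}

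\end{document}
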